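# A short proof of the flat time-correlation bound for the inverse-gamma polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen proved that the free energies at times $r$ and $n$ of the inverse-gamma polymer with flat initial condition have covariance at most $Cr^{4/3}n^{-2/3}\log^{100}(n/r)$. We give a short proof on the same range, with $\log^{11}$ in place of $\log^{100}$. Resampling one box reduces the theorem to a bound on the probability that a given starting point is nearly optimal. We prove that bound from the Burke property alone.

## 1. Introduction

Fix $\mu>0$. Write $\gamma_\alpha$ for a Gamma$(\alpha,1)$ variable, and let $(Y_v)_{v\in\mathbb Z^2}$ be independent copies of $1/\gamma_\mu$. The point $v=(i,j)$ has *level* $i+j$ and *position* $x(v)=(i-j)/2$. Write $[m,k]=(m+k,m-k)$ for the point with level $2m$ and position $k$. Define
$$
Z(u,v)=\sum_{\pi:u\to v}\ \prod_{z\in\pi\setminus\{v\}}Y_z,\qquad Z(v)=\sum_{k\in\mathbb Z}Z([0,k],v),\qquad F_n=\log Z([n,0]),
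$$
where $\pi$ runs over up-right paths. The constants $C,c>0$ depend only on $\mu$ and may change from line to line.

**Theorem 1.** *There are constants $C,c_0$ such that, for all integers with $c_0\le r\le n/2$,*
$$
\operatorname{Cov}(F_r,F_n)\le C\,\frac{r^{4/3}}{n^{2/3}}\,\log^{11}(n/r).
$$

### Previous work

Ferrari and Spohn [FS] predicted the order $r^{4/3}n^{-2/3}$ for flat initial data. Basu, Ganguly and Zhang [BGZ] established the exponent for exponential last-passage percolation with $r$ a small fixed fraction of $n$, using Brownian comparison for the Airy process. For the polymer, Basu and Shen [BS] treated $r\ge n/2$.

The best previous bound for $r\le n/2$ is due to Shen [Sh1, Theorem 1.1]. It is Theorem 1 with $\log^{100}$ in place of $\log^{11}$, so it follows from Theorem 1 because $n/r\ge2$.

To my knowledge, Shen's is the only previous proof. It has three parts:

- a decomposition of a conditional covariance according to the location and height of the maximum of a free-energy profile;
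- conditional tail and concentration estimates for several restricted free energies;
- a near-maximum estimate imported from [Sh2], which rests on the joint law of Busemann functions in several directions [BFS].

### What is new

The contribution is the proof, which uses none of these three parts and no result proved in [Sh1] or [Sh2]. It is organized around the *deficit* of the origin,
$$
D_n=\log\frac{Z([n,0])}{Z(0,[n,0])}\ \ge 0 .
$$

**Proposition 2.** *For $n\ge1$, $M\ge1$ and $0<s\le\mu/8$,*
$$
\mathbb P(D_n\le M)\le C(sM)^2+Ce^{-cs^3n}.
$$

Section 3 deduces the theorem from one pathwise inequality, (6), which bounds the effect of resampling a box in terms of $D_n$.

Section 4 proves Proposition 2. The idea of obtaining a square from independent constraints on the two sides of a point is taken from [Sh2]. Here the independence comes from a short computation inside a single stationary polymer.

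The smaller power of the logarithm is a by-product. We do not remove the logarithm.

## 2. Quoted results

### 2.1. Tail bounds for one polymer

Put $\lambda=-2\Gamma'(\mu/2)/\Gamma(\mu/2)$. Let $Z^{\rm out}_{m,t}$ be the contribution to $Z([m,0])$ of paths that leave the strip $|x|\le tm^{2/3}$. There are $m_0,\varepsilon_0>0$ such that, for $m\ge m_0$ and $t\ge1$, each of the following events has probability at least $1-Ce^{-ct}$:

- **(E1)** $\log Z(0,[m,k])\ge\lambda m-Ck^2/m-tm^{1/3}$, for any given $k$ with $|k|\le\varepsilon_0m$;
- **(E2)** $\log\sum_{|k|\le m^{2/3}}Z([m,k])\le\lambda m+tm^{1/3}$;
- **(E3)** $\log Z^{\rm out}_{m,t}\le\lambda m-ct^2m^{1/3}$.

These are weakened forms of standard estimates of Basu, Seppäläinen and Shen [BSS, §§3.2–3.3], from which [Sh1] also takes its basic inputs. (E1) combines their lower-tail and curvature bounds. (E2) is their interval-to-line bound. (E3) combines their two transversal-fluctuation bounds, applied to paths starting outside and inside the strip of half the width. A point reflection converts their convention of omitting the first weight into ours.

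We record two consequences. First, (E1) and (E2) give
$$
\mathbb P\big(|F_m-\lambda m|>tm^{1/3}\big)\le Ce^{-ct},\qquad\text{and so}\qquad \|F_m-\lambda m\|_4\le Cm^{1/3}.\tag{1}
$$
Second, since $ct^2-t\ge t$ for large $t$, (E1) and (E3) give
$$
\mathbb P\big(Z^{\rm out}_{m,t}>e^{-t}Z([m,0])\big)\le Ce^{-ct}.\tag{2}
$$

### 2.2. The Burke property

Call a nonnegative function $f$ on $\mathbb Z_{\ge0}^2$ a *solution* if
$$
f(v)=Y_v\big(f(v-e_1)+f(v-e_2)\big)\qquad\text{for all }v\in\mathbb Z^2_{\ge1}.\tag{3}
$$
A solution is determined by its values on the axes.

Let $a,b>0$ with $a+b=\mu$. Let $S$ be the solution with $S(0,0)=1$, $S(i,0)=I_1\cdots I_i$ and $S(0,j)=J_1\cdots J_j$. Here $I_i\sim1/\gamma_a$ and $J_j\sim1/\gamma_b$ are independent of each other and of $Y$. Attach the ratio $S(u+e)/S(u)$ to each edge $(u,u+e)$ with $e\in\{e_1,e_2\}$. Attach to the unit square with lower-left corner $u$ the *dual weight*
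$$
X_u=\Big(\frac{S(u)}{S(u+e_1)}+\frac{S(u)}{S(u+e_2)}\Big)^{-1}.
$$

**Burke property** (Seppäläinen [Se, Theorem 3.3]). *Take a down-right path from the vertical axis to the horizontal axis. The ratios on its edges and the dual weights of the squares below it are mutually independent. Horizontal ratios have the law of $1/\gamma_a$, and vertical ratios have the law of $1/\gamma_b$.*

## 3. Proof of Theorem 1 from Proposition 2

Set
$$
\eta=r/n,\qquad L=\lceil C_0\log(n/r)\rceil,\qquad R=L^3r,\qquad K=LR^{2/3}.
$$
Choose $C_0\ge3$ so that $e^{-cL}\le\eta^3$ for the constants $c$ in Section 2.1 and Proposition 2. Choose $c_0\ge m_0$ so that $c_0^{-1/3}\le\min(\varepsilon_0/3,\mu/8)$. Call an event *likely* if it fails with probability at most $C\eta^2$.

The target order is $r^{4/3}n^{-2/3}=\eta(rn)^{1/3}$. If $R\ge n$, then (1) and Cauchy–Schwarz give
$$
\operatorname{Cov}(F_r,F_n)\le C(rn)^{1/3}\le CL^3\eta(rn)^{1/3},
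$$
which suffices. So assume $R<n$.

### Resampling one box

Let $B$ be the set of points with level in $[0,2R)$ and position in $[-K,K]$. Let $\tilde Y$ be an independent copy of $Y$. Let $Y'$ equal $\tilde Y$ on $B$ and $Y$ off $B$. Tildes and primes denote quantities computed in these environments.

Put $F=F_r$ and $G=F_n-\mathbb EF_n$. The pair $(Y,Y')$ is exchangeable, so
$$
\mathbb E[(F-F')G]=\tfrac12\,\mathbb E[(F-F')(G-G')]=\mathbb E[(F-F')(G-G')_+].
$$
Also $\mathbb E[\tilde FG]=0$ by independence. Hence
$$
\operatorname{Cov}(F_r,F_n)=\mathbb ET,\qquad\text{where}\quad T=(F-F')(G-G')_++(F'-\tilde F)G.\tag{4}
$$
By (1), $\|T\|_2\le C(rn)^{1/3}$. So the complement of a likely event contributes at most $C\eta(rn)^{1/3}$ to $\mathbb ET$.

### The effect on $F$

It is likely that
$$
|F-F'|\le2Lr^{1/3}\qquad\text{and}\qquad|F'-\tilde F|\le2\eta.\tag{5}
$$
The first bound follows from (1). For the second, paths to $[r,0]$ that stay in $|x|\le K$ have the same weights in $Y'$ and $\tilde Y$. By (2), they likely carry a fraction at least $1-\eta$ of both partition functions, and $-\log(1-\eta)\le2\eta$.

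### The effect on $G$

Let $M=C_1L^2R^{1/3}=C_1L^3r^{1/3}$ for a large constant $C_1\ge1$. We claim that it is likely that
$$
G-G'\le2\eta+\log\big(1+e^{M-D_n'}\big).\tag{6}
$$
Split paths at level $2R$:
$$
Z([n,0])=\sum_kZ([R,k])\,w_k,\qquad w_k=Z([R,k],[n,0]).
$$
The $w_k$ are the same for $Y$ and $Y'$, and are independent of all weights below level $2R$.

*Terms with $|k|>3K$.* Let $q(v)$ be the fraction of $Z(v)$ carried by paths that stay in $x>K$. If $x(v)\le K$, then $q(v)=0$. If $x(v)>K$, then $q(v)=1$ on level $0$, and on higher levels $q(v)$ is a weighted average of $q(v-e_1)$ and $q(v-e_2)$. By induction, $q$ is nondecreasing in $x$ on every level.

By (2) and translation invariance, it is likely that $q([R,\lfloor3K\rfloor])\ge1-\eta$. The same bound then holds for every $k>3K$. The paths counted by $q$ avoid $B$, so resampling does not change their weights. Together with the mirror argument, this shows that it is likely that
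$$
\sum_{|k|>3K}Z([R,k])\,w_k\le(1-\eta)^{-1}Z'([n,0]).\tag{7}
$$

*Terms with $|k|\le3K$.* Let $k_*$ be the first maximizer of $w_k$ in this range. Note that $3K/R=3r^{-1/3}\le\varepsilon_0$. Apply (E2) to $O(L)$ segments covering the range, and apply (E1) conditionally on $k_*$. It is then likely that
$$
\sum_{|k|\le3K}Z([R,k])\le e^{\lambda R+LR^{1/3}}\le e^MZ'(0,[R,k_*]).
$$
On this event,
$$
\sum_{|k|\le3K}Z([R,k])\,w_k\le e^MZ'(0,[R,k_*])\,w_{k_*}\le e^MZ'(0,[n,0]).\tag{8}
$$

Add (7) and (8) and divide by $Z'([n,0])$. This gives $e^{G-G'}\le(1-\eta)^{-1}+e^{M-D_n'}$, which implies (6).

### Conclusion

Insert (5) and (6) into (4). Since $L\le n^{1/3}$ and $\mathbb E|G|\le Cn^{1/3}$,
$$
\operatorname{Cov}(F_r,F_n)\le2Lr^{1/3}\,\mathbb E\log\big(1+e^{M-D_n}\big)+C\eta(rn)^{1/3}.
$$
Apply Proposition 2 with $s=(L/n)^{1/3}\le r^{-1/3}\le\mu/8$. Both $e^{-cL}$ and $e^{-M}$ are at most $\eta\le M^2n^{-2/3}$. As $D_n\ge0$, we get
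$$
\mathbb E\log\big(1+e^{M-D_n}\big)\le(M+1)\,\mathbb P(D_n\le2M)+e^{-M}\le CM^3L^{2/3}n^{-2/3}\le CL^{10}\,r\,n^{-2/3}.
$$
Therefore $\operatorname{Cov}(F_r,F_n)\le CL^{11}r^{4/3}n^{-2/3}$. ∎

## 4. Proof of Proposition 2

Set
$$
m=n+1,\qquad v_k=[m,k],\qquad a=\tfrac\mu2-2s,\qquad b=\tfrac\mu2+2s,\qquad N=\lfloor\kappa sm\rfloor,
$$
where the small constant $\kappa\le1/\mu$ is chosen in Step 4. If $N=0$, then $s^3n\le C$ and the proposition is trivial. So assume $N\ge1$, which gives $\kappa sm/2\le N<m$.

For $\alpha\in(0,\mu)$, take boundary weights $I^\alpha_i,J^\alpha_j\sim1/\gamma_\alpha$, independent over sites and independent of $Y$. Couple them by quantiles so that they decrease in $\alpha$. Define three solutions of (3) by listing their nonzero values on the axes:
$$
P(1,0)=1,\qquad H_\alpha(i,0)=I^\alpha_1\cdots I^\alpha_i,\qquad V_\alpha(0,j)=J_1^\alpha\cdots J_j^\alpha\qquad(i,j\ge1).
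$$
Let $S_{\alpha,\beta}=H_\alpha+V_\beta$ away from the origin, with value $1$ at the origin. Then $S=S_{a,b}$ is the solution of Section 2.2. For a solution $f$, put
$$
\Sigma^\pm(f)=\sum_{k=0}^{N-1}\frac{f(v_{\pm k})}{f(v_0)}.
$$

The solution $P$ is the point-to-point partition function from $(1,1)$, with both end weights included. The reflection $z\mapsto(m,m)-z$ shows that $e^{D_n}$ has the law of $\sum_{|k|<m}P(v_k)/P(v_0)$. Thus
$$
\mathbb P(D_n\le M)\le\mathbb P\big(\Sigma^-(P)\le e^M,\ \Sigma^+(P)\le e^M\big).\tag{9}
$$

### Step 1. $\Sigma^-(S)$ and $\Sigma^+(V_b)$ are independent

Let $\rho=V_b/S$ away from the origin. It equals $1$ on the vertical axis and $0$ on the horizontal axis. Define
$$
W(u)=S(u)\big(\rho(u+e_2)-\rho(u+e_1)\big),\qquad\text{so that }W(0,0)=1.
$$
By (3), $\rho(u+e_1+e_2)$ is the average of $\rho(u+e_1)$ and $\rho(u+e_2)$ with weights proportional to $S(u+e_1)$ and $S(u+e_2)$. Consequently
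$$
S(u+e_1)\big(\rho(u+e_1+e_2)-\rho(u+e_1)\big)=X_uW(u)=S(u+e_2)\big(\rho(u+e_2)-\rho(u+e_1+e_2)\big).
$$
Add the first equality at $u=v-e_1$ to the second at $u=v-e_2$:
$$
W(v)=X_{v-e_1}W(v-e_1)+X_{v-e_2}W(v-e_2).
$$
For $v\ne0$ on an axis, this holds with the term outside the quadrant omitted, because $\rho$ is constant along each axis. So $W(v)$ is a function of the dual weights at levels below that of $v$.

Now put $u_k=v_k-e_2=v_{k+1}-e_1$, and consider the down-right staircase $v_{-m},u_{-m},v_{-m+1},\dots,u_{m-1},v_m$. Since $\rho(v_m)=0$, telescoping gives
$$
V_b(v_k)=S(v_k)\sum_{l=k}^{m-1}\big(\rho(v_l)-\rho(v_{l+1})\big)=\sum_{l=k}^{m-1}\frac{S(v_k)}{S(u_l)}\,W(u_l).
$$
For $k\ge0$, the last sum involves only dual weights below the staircase and ratios on its edges to the right of $v_0$. On the other hand, $\Sigma^-(S)$ involves only ratios on its edges to the left of $v_0$. The Burke property gives the claim.

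### Step 2. Reduction to two events for the stationary polymer

If $f$ and $g$ are solutions, then by (3) the value of $g/f$ at $v$ lies between its values at $v-e_1$ and $v-e_2$. Here we allow the value $\infty$ and ignore points where $f=g=0$. Suppose $g/f$ is nondecreasing along the boundary sequence
$$
\dots,(0,2),(0,1),(1,0),(2,0),\dots
$$
Then, by induction, it is nondecreasing in $x$ on every level. This applies to $V_b/V_a$, $P/V_b$, $H_a/P$ and $H_a/V_b$. The first three give
$$
\Sigma^+(V_a)\le\Sigma^+(V_b)\le\Sigma^+(P),\qquad\Sigma^-(H_a)\le\Sigma^-(P).\tag{10}
$$

Define
$$
\mathcal A=\{\Sigma^-(S)\le2e^M\},\qquad\mathcal E=\{V_b(v_{-N})>H_a(v_{-N})\}.
$$
Off $\mathcal E$, monotonicity of $H_a/V_b$ gives $H_a\le S\le2H_a$ at $v_{-N},\dots,v_0$, and so $\Sigma^-(S)\le2\Sigma^-(H_a)$. Hence
$$
\{\Sigma^-(H_a)\le e^M\}\subset\mathcal A\cup\mathcal E.\tag{11}
$$
By reflection in the diagonal, $\Sigma^+(V_a)$ has the law of $\Sigma^-(H_a)$. So (10) and (11) give
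$$
\mathbb P\big(\Sigma^+(V_b)\le e^M\big)\le\mathbb P(\mathcal A)+\mathbb P(\mathcal E).
$$
Combining (9)–(11) with Step 1, we obtain
$$
\mathbb P(D_n\le M)\le\mathbb P(\mathcal E)+\mathbb P(\mathcal A)\,\mathbb P\big(\Sigma^+(V_b)\le e^M\big)\le\mathbb P(\mathcal A)^2+2\,\mathbb P(\mathcal E).\tag{12}
$$

It remains to prove a random-walk estimate for $\mathcal A$ and an exit-point estimate for $\mathcal E$. Both are of a standard kind, and we include their proofs.

### Step 3. $\mathbb P(\mathcal A)\le CsM+Ce^{-cs^2N}$

By the Burke property, $\Sigma^-(S)=\sum_{k=0}^{N-1}\xi_1\cdots\xi_k$, where the $\xi_i$ are independent copies of the ratio $\gamma_a/\gamma_b$ of independent gamma variables.

We use a perpetuity identity of Chamayou and Letac [CL]. Let $U\sim\mathrm{Beta}(4s,a)$ be independent of everything else. Since $b=a+4s$, the product $\gamma_bU$ has the law of $\gamma_{4s}$. Hence $1+\xi_1/U\overset d=1+\gamma_a/\gamma_{4s}\overset d=1/U$. Iterating gives
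$$
\Sigma^-(S)+\xi_1\cdots\xi_N/U\overset d=1/U.
$$
Therefore
$$
\mathbb P(\mathcal A)\le\mathbb P(1/U\le3e^M)+\mathbb P(\xi_1\cdots\xi_N/U>1).
$$
The density of $U$ is at most $Cs\,y^{-1}(1-y)^{\mu/4-1}$ on $(0,1)$, so the first term is at most $CsM$. By Markov's inequality and strict convexity of $\log\Gamma$, the second is at most
$$
\mathbb E[U^{-2s}]\,\big(\mathbb E\,\xi_1^{2s}\big)^N=\frac{\Gamma(2s)\Gamma(b)}{\Gamma(4s)\Gamma(\mu/2)}\Big(\frac{\Gamma(\mu/2)^2}{\Gamma(a)\Gamma(b)}\Big)^N\le Ce^{-cs^2N}.
$$

### Step 4. $\mathbb P(\mathcal E)\le Ce^{-cs^3m}$

We follow the method of Emrah, Janjigian and Seppäläinen [EJS]; see [LS] for positive temperature. For $\alpha,\beta\in(0,\mu)$,
$$
\mathbb E\big[S_{\alpha,\beta}(i,j)^{\alpha+\beta-\mu}\big]=\Big(\frac{\Gamma(\mu-\beta)}{\Gamma(\alpha)}\Big)^i\Big(\frac{\Gamma(\mu-\alpha)}{\Gamma(\beta)}\Big)^j.\tag{13}
$$
To see this, tilt the measure by $S_{\alpha,\beta}(i,0)^{\alpha+\beta-\mu}$. The normalizing constant is the first factor in (13), and the first $i$ horizontal boundary weights acquire parameter $\mu-\beta$. By the Burke property, $S_{\alpha,\beta}(i,j)/S_{\alpha,\beta}(i,0)$ is then a product of $j$ independent copies of $1/\gamma_\beta$. Its moment of order $\alpha+\beta-\mu$ is the second factor.

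Evaluate all solutions at $v_{-N}=(m-N,m+N)$. On $\mathcal E$ we have $H_a<V_b\le V_{b-s}$, so
$$
S_{a,b-s}\le2V_{b-s}\le2S_{a+2s,b-s}.
$$
Let $\Delta(\theta)=\log\Gamma(\theta+s)-2\log\Gamma(\theta)+\log\Gamma(\theta-s)$ and $\Delta_\pm=\Delta(\mu/2\pm s)$. Markov's inequality with exponent $s/2$, Cauchy–Schwarz and (13) give
$$
\mathbb P(\mathcal E)^2\le2^s\,\mathbb E\big[S_{a+2s,b-s}^{\,s}\big]\,\mathbb E\big[S_{a,b-s}^{-s}\big]=2^s\exp\big(-(m-N)\Delta_-+(m+N)\Delta_+\big).
$$
On $[\mu/4,3\mu/4]$ we have $0<(\log\Gamma)''\le C$ and $(\log\Gamma)'''\le-c$. Hence $\Delta_\pm\le Cs^2$ and $\Delta_--\Delta_+\ge cs^3$. The exponent is therefore at most $-cs^3m+Cs^2N$, and choosing $\kappa$ small proves the claim.

Substituting Steps 3 and 4 into (12), and using $N\ge\kappa sm/2$, proves Proposition 2. ∎

## References

[BFS] E. Bates, W.-T. L. Fan and T. Seppäläinen, *Intertwining the Busemann process of the directed polymer model*, arXiv:2307.10531.

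[BGZ] R. Basu, S. Ganguly and L. Zhang, *Temporal correlation in last passage percolation with flat initial condition via Brownian comparison*, Comm. Math. Phys. 383 (2021).

[BS] R. Basu and X. Shen, *Time correlations in KPZ models with diffusive initial conditions*, arXiv:2308.03473.

[BSS] R. Basu, T. Seppäläinen and X. Shen, *Temporal correlation in the inverse-gamma polymer*, Comm. Math. Phys. 405 (2024); arXiv:2305.11086.

[CL] J.-F. Chamayou and G. Letac, *Explicit stationary distributions for compositions of random functions and products of random matrices*, J. Theoret. Probab. 4 (1991).

[EJS] E. Emrah, C. Janjigian and T. Seppäläinen, *Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique*, Probab. Math. Phys. 4 (2023).

[FS] P. L. Ferrari and H. Spohn, *On time correlations for KPZ growth in one dimension*, SIGMA 12 (2016), 074.

[LS] B. Landon and P. Sosoe, *Upper tail bounds for stationary KPZ models*, Comm. Math. Phys. 401 (2023).

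[Se] T. Seppäläinen, *Scaling for a one-dimensional directed polymer with boundary conditions*, Ann. Probab. 40 (2012), 19–73; revised version arXiv:0911.2446.

[Sh1] X. Shen, *Time correlations in the inverse-gamma polymer with flat initial condition*, arXiv:2408.07928.

[Sh2] X. Shen, *Independence property of the Busemann function in exactly solvable KPZ models*, arXiv:2308.11347.
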